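\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\BB}{\mathbf B}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\INC}{\mathsf I}
\newcommand{\REF}{\mathsf R}
\newcommand{\TRAN}{\mathsf T}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the singular Gutzwiller formula]
{A short proof of the Gutzwiller trace formula for singular potentials}
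\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wunsch, Yang and Zou proved a Gutzwiller trace formula for potentials with a
derivative jump across a hypersurface, in which partially reflected periodic
orbits contribute. We give a shorter proof that uses only the ordinary
semiclassical calculus. It needs no simplicity, disjointness or non-conjugacy
assumption on the orbits, and it gives the Poisson relation without loss in the
exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $P=-h^2\Delta_g+V$ be a Schr\"odinger operator with eigenvalues $E_{j,h}$
and propagator $U(t)=e^{-itP/h}$. Gutzwiller's formula \cite{Gu} expresses the
smoothed level density
\[
g_\rho(E,h)=\sum_j\chi(E_{j,h})\,\rho\Big(\frac{E-E_{j,h}}h\Big)
=\frac1{2\pi}\int\hat\rho(t)e^{iEt/h}\Tr\big(\chi(P)U(t)\big)\,dt
\]
in terms of the periodic orbits of $p=|\xi|_g^2+V$. For smooth coefficients
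there are several proofs of this formula and of its analogue for the Laplacian;
see \cite{CdV1,DG,Me,CRR}. If the $k_0$-th derivative of $V$ jumps across a
hypersurface, a wave crossing it sheds a reflected wave of relative size
$h^{k_0}$. Wunsch, Yang and Zou \cite{WYZ} found the contribution to $g_\rho$ of
the closed orbits that include such reflections. We give a simpler proof of
their two main theorems.

The setting is that of \cite{WYZ}. The $n$-dimensional Riemannian manifold
$(X,g)$ is either closed or the interior of a scattering manifold. In the second
case $V$ is a symbol of positive order tending to $+\infty$. In both cases $P$
has $O(h^{-n})$ eigenvalues below any fixed level. Let $Y\subset X$ be a compact
embedded hypersurface, and let $V\in C^{k_0-1}(X;\RR)$, $k_0\ge2$, be smooth off
$Y$ and locally smooth up to $Y$ from either side. The Hamilton field $H_p$ is
then locally Lipschitz and has a complete flow $\Phi_t$. We fix
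$\chi\in C_c^\infty(\RR)$ and assume:
\begin{equation}\label{contact}
\text{on $p^{-1}(\supp\chi)$, $dp\neq0$ and the flow has finite order contact
with $Y$.}
\end{equation}
From the contact condition we use only that each flow line meets $Y$ at a
discrete set of times.

Near $Y=\{x_1=0\}$ we use Riemannian normal coordinates $(x_1,x')$. For
$z\in T^*X$ over $Y$, let $Rz$ be the covector with $\xi_1$ reversed. Off $Y$,
set $Rz=z$.

\begin{definition}
A (branching) \emph{trajectory} is a right-continuous curve in $T^*X$ that
follows $\Phi_t$ except at a locally finite set of \emph{reflections}, where it
jumps from $z$ to $Rz\ne z$. A \emph{closed orbit} $\gamma$ is a trajectory
together with a period $T_\gamma>0$, taken up to time shift. Its least period is
$T_\gamma^\sharp$, and $N_\gamma$ is its number of reflections in time
$T_\gamma$.
\end{definition}

Let $M$ be the linearized flow over time $T_\gamma$ along $\gamma$. It preserves
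$H_p$ and $dp$, so it induces a map $\Pcal_\gamma$ on $\ker dp/\RR H_p$, and
$\det(\lambda-M)=(\lambda-1)^2\det(\lambda-\Pcal_\gamma)$. We call $\gamma$
\emph{nondegenerate} if $\det(I-\Pcal_\gamma)\ne0$. Its action is
$S_\gamma=\int_0^{T_\gamma}(\frac14|\dot x|_g^2-V)\,dt$. If $\gamma$ has energy
$E$, its \emph{Morse index} $\sigma_\gamma$ is the index of the second variation
of
\begin{equation}\label{functional}
\int_0^T\Big(\frac14|\dot x|_g^2-V(x)+E\Big)\,dt
\end{equation}
among nearby loops with the same pattern of reflections. The period, the
reflection times and the reflection points on $Y$ are all free to vary. These
quantities agree with those of \cite{WYZ}. Finally, at a reflection, orient
$x_1$ so that the incoming normal momentum $\xi_1$ is positive, and put
\begin{equation}\label{rc}
\mathsf r=\frac{i^{k_0}J}{(2\xi_1)^{k_0+2}},\qquad
J=\pa_{x_1}^{k_0}V(0+,x')-\pa_{x_1}^{k_0}V(0-,x').
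\end{equation}

\begin{theorem}\label{thm:poisson}
Assume \eqref{contact}. Let $N\ge0$ and $T\neq0$, and suppose that no closed
orbit with energy in $\supp\chi$ and $N_\gamma\le N$ has period $|T|$. Then,
uniformly for $t$ near $T$,
\[
\Tr\big(\chi(P)U(t)\big)=O(h^{(N+1)k_0-n}).
\]
\end{theorem}

\begin{theorem}\label{thm:trace}
Assume \eqref{contact}. Let $E\in\supp\chi$,
$\hat\rho\in C_c^\infty((0,\infty))$ and $N\ge0$. Suppose that the closed orbits
with energy $E$, period in $\supp\hat\rho$ and $N_\gamma\le N$ are nondegenerate
and finite in number. Then, summing over these orbits,
\[
g_\rho(E,h)=\sum_\gamma h^{k_0N_\gamma}e^{\frac ih(ET_\gamma+S_\gamma)}
\big(c_\gamma+\ep_\gamma(h)\big)+O(h^{(N+1)k_0-n}),
\]
where $\ep_\gamma(h)\to0$ as $h\to0$ and, with $\mathsf r_j$ the value of
\eqref{rc} at the $j$-th reflection,
\[
c_\gamma=\frac{i^{-\sigma_\gamma}}{2\pi}\,\chi(E)\,\hat\rho(T_\gamma)\,
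\frac{T_\gamma^\sharp}{|\det(I-\Pcal_\gamma)|^{1/2}}
\prod_{j=1}^{N_\gamma}\mathsf r_j .
\]
If $\gamma$ is nowhere tangent to $Y$, then $\ep_\gamma$ has an asymptotic
expansion in positive integer powers of $h$.
\end{theorem}

Hypothesis (1) of the trace formula in \cite{WYZ} has all closed orbits with the
relevant periods nondegenerate and finite in number. Taking $N$ large in
Theorem~\ref{thm:trace} therefore gives that formula. (For $E\notin\supp\chi$ it
is clear that $g_\rho=O(h^\infty)$.) The other assumptions made there are not
needed: orbits may intersect themselves or one another, and may contain
self-conjugate points. Theorem~\ref{thm:poisson} contains both assertions of the
Poisson relation of \cite{WYZ}, and removes an arbitrarily small loss in the
exponent.

The proof has three main steps. First, a commutator estimate with a mollified
potential, which gains only $h^{1/6}$, is enough to show that singularities do
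not stick to $Y$. Second, inclusion--exclusion writes the trace as a finite sum
of cyclic products of short-time propagators, separated by cutoffs supported
away from $Y$. Third, one stationary phase expansion over broken loops evaluates
each product, and produces $\sigma_\gamma$ and $\det(I-\Pcal_\gamma)$ directly.

\section*{Related work}

The proof in \cite{WYZ} rests on the propagation theorems of Gannot and Wunsch
\cite{GW1,GW2}, which use the semiclassical b-calculus and paired Lagrangian
distributions. It also needs b-microlocal properties of $\chi(P)$ and of Cauchy
data, and the Morse index theorem and addition formula of \cite{WYZ2}. None of
these is used here. We take from the literature the standard semiclassical
calculus and stationary phase \cite{Zw}, the short-time van Vleck formula for
smooth potentials \cite{Me}, and a theorem of Bony on ordinary differential
equations \cite{Bo}. The last two are stated where they are used.

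Several ideas are borrowed. Proposition~\ref{prop:global} is essentially due to
Gannot and Wunsch, as are the ideas of splitting off a smooth part of $V$ and of
iterating an ordinary commutator estimate at glancing points. Tangential
operators are used for such potentials by Galkowski and Wunsch \cite{GalW}. The
three-wave ansatz of Section~\ref{sec:prop} and the coefficient \eqref{rc} are
from \cite{WYZ}, where they are credited to Gannot; the one-dimensional case is
due to Berry \cite{Be}. We replace their induction on transport equations by the
logarithmic substitution familiar from one-dimensional WKB theory. Bounding the
number of reflections to gain compactness, and moving cutoffs away from $Y$, are
also ideas of \cite{WYZ}. We carry out the latter with products of evolved
cutoffs, as used for instance in \cite{An}.

Computing a trace on a space of broken loops is the method of Colin de
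Verdi\`ere \cite{CdV1,CdV2}. Proposition~\ref{prop:hessian} combines Morse's
finite-dimensional reduction \cite{Mi} with a version of the discrete Hill
formula, for which see Bolotin and Treschev \cite{BT}. The appendix combines the
coherent state approach of Combescure, Ralston and Robert \cite{CRR} with a wave
packet parametrix of the kind used by Tataru \cite{Ta} and by Cordero, Nicola
and Rodino \cite{CNR}.

\section*{Outline}

Section~\ref{sec:sing} proves the local propagation result, and
Section~\ref{sec:poincare} contains the classical mechanics.
Section~\ref{sec:prop} constructs the short-time propagator.
Theorems~\ref{thm:poisson} and~\ref{thm:trace} are proved in
Sections~\ref{sec:poisson} and~\ref{sec:trace}. The hypotheses allow a closed
orbit to be tangent to $Y$ at a point where it does not reflect.
Appendix~\ref{app} is needed only for such orbits.

\section{Propagation of singularities}\label{sec:sing}

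Operators act on half-densities, $\Op$ is the semiclassical Weyl quantization,
and $\equiv$ denotes equality up to $O(h^\infty)$ in $L^2$ or in operator norm.

\subsection{Wavefront sets}

By a \emph{solution} we mean $u(t)=U(t)f$, with $f=f_h$ bounded in $L^2(X)$.
Thus $Qu=0$, where $Q=hD_t+P$ has symbol $q=\tau+p$. A point of
$T^*(\RR\times X)$ is outside $\WF_h^s(u)$ if $Au=O_{L^2}(h^s)$ for some $A$
elliptic there. We identify $\Sigma=\{q=0\}$ with $\RR\times T^*X$ and set
\[
W^s(u)=\WF_h^s(u)\cap\Sigma .
\]
These sets are closed, increase with $s$, and are empty for $s\le0$. Since
$\chi(P)u=\chi(-hD_t)u$,
\begin{equation}\label{energy}
W^s(\chi(P)u)\subset W^s(u)\cap\{p\in\supp\chi\}.
\end{equation}

An \emph{interior cutoff} is a compactly microlocalized classical
pseudodifferential operator $B$ whose kernel has compact support in
$(X\setminus Y)^2$. For small $|r|$, Egorov's theorem gives interior cutoffs
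$B_r$ with $U(r)B\equiv B_rU(r)$ and $\WF'B_r=\Phi_r(\WF'B)$. Its proof only
involves $V$ near the support of $B$, where $V$ is smooth. Together with the
ellipticity of $Q$ off $\Sigma$, this has the usual consequences:
\begin{enumerate}
\item[(a)] For $z$ off $Y$, $(t,z)\in W^s(u)$ if and only if
$z\in\WF_h^s(u(t))$. If $K$ is a compact interval and $W^s(u)$ misses
$K\times\WF'B$, then $Bu(t)=O(h^s)$ uniformly on $K$.
\item[(b)] $B\equiv\tilde\chi(P)B$ if $\tilde\chi\in C_c^\infty(\RR)$ equals $1$
near $p(\WF'B)$.
\item[(c)] Let $A=B$ or $A=I-B$, and let $v$ be the solution with
$v(t_0)=Au(t_0)$. Then $W^s(v)\subset W^s(u)$ for $t$ near $t_0$, and
$(t_0,z)\in W^s(v)$ implies $z\in\WF'A$.
\end{enumerate}

\subsection{Estimates at the interface}

In a chart of normal coordinates,
\begin{equation}\label{normalform}
P=(hD_1)^2+\sum_{i,j\ge2}hD_i\,g^{ij}\,hD_j+h^2c(x)+V,\qquad c\in C^\infty.
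\end{equation}
We extend the coefficients to $\RR^n$ and tacitly multiply $u$ by a cutoff in
$(t,x)$ equal to $1$ near the region considered.

Let $\tilde V$ be $V$ mollified at scale $h^{1/3}$, and let $\tilde q$ be the
corresponding symbol. As $V\in C^{1,1}$, we have
$\|V-\tilde V\|_{C^1}=O(h^{1/3})$, and $\tilde V,\nabla\tilde V$ lie in the
class $S_{1/3}$, where each derivative costs $h^{-1/3}$. In this class the
product formula and the sharp G\aa rding inequality have remainder $O(h^{1/3})$.
Hence, if $a\in S(1)$, and $\tau$ is bounded and $|q|\ge\ang\xi^2/C$ on
$\supp a$,
\begin{equation}\label{elliptic}
\Op(a)=\Op(a/\tilde q)\,Q+O(h^{1/3}).
\end{equation}
For $a\in C_c^\infty$, Schur's test gives
$\|[V-\tilde V,\Op(a)]\|\le Ch\|\nabla(V-\tilde V)\|_\infty$, so
\begin{equation}\label{commutator}
\tfrac ih[Q,\Op(a)]=\Op(H_{\tilde q}a)+O(h^{1/3}).
\end{equation}

A \emph{normal line} is a line parallel to the $\xi_1$-axis, and a symbol in
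$S(1)$ is \emph{tangential} if it is independent of $\xi_1$. If
$a\in S_{1/3}(\ang{\tau,\xi}^{-2})$, and $b$ is tangential and equal to $1$ on a
uniform neighborhood of $\supp a$, then
\begin{equation}\label{local}
\Op(a)\,Q\Op(b)u\equiv0 .
\end{equation}
Only $\Op(a)V\Op(1-b)$ needs comment. Write $\Op(a)\equiv\Op(a)\Op(b_1)$, with
$b_1$ tangential and supported at positive distance from $\supp(1-b)$. Then
$\Op(b_1)V\Op(1-b)\equiv0$, because $V(x_1,\cdot)$ is smooth uniformly in $x_1$.
All of this also applies in charts that miss $Y$.

\begin{lemma}\label{lem:elliptic}
Let $Z$ be a closed union of normal lines on which $(t,x,\tau)$ stays in a
compact set. If $Z\cap W^s(u)=\emptyset$, then $\Op(a)u=O(h^s)$ for every
$a\in S(1)$ supported in $Z$.
\end{lemma}

\begin{proof}
We use induction on $s$ in steps of $1/6$, the case $s\le0$ being trivial. The
part of $\Sigma$ over a compact set of $(t,x,\tau)$ is compact, so a uniform
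neighborhood of $Z$ still misses $W^s(u)$. By induction there is a tangential
$b$, equal to $1$ on a smaller uniform neighborhood, with
$v=\Op(b)u=O(h^{s-1/6})$. Write $a=a'+a''$, where $a'\in C_c^\infty$ is
supported off $\WF_h^s(u)$ and \eqref{elliptic} applies to $a''$. Then
$\Op(a')u=O(h^s)$, and $\Op(a'')u\equiv\Op(a'')v=O(h^{s+1/6})$ by
\eqref{elliptic} and \eqref{local}.
\end{proof}

\begin{lemma}\label{lem:norm}
Let $u(t)=U(t)\chi(P)f$. If $W^s(u)$ has no point at time $t_0$, then
$\chi(P)f=O(h^s)$.
\end{lemma}

\begin{proof}
By \eqref{energy} and compactness, $W^s(u)$ has no point at nearby times either.
As $u$ has bounded $\tau$-frequencies, Lemma~\ref{lem:elliptic} gives $u=O(h^s)$
in $L^2$ of a short time interval times any compact subset of $X$. Near infinity
we use the identity
$\ang{(P-\lambda)\psi e,\psi e}=h^2\||d\psi|e\|^2$, valid when $Pe=\lambda e$.
Iterating it with nested cutoffs $\psi$ supported in
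$\{V\ge1+\max\supp\chi\}$ shows that the $O(h^{-n})$ eigenfunctions involved are
uniformly $O(h^\infty)$ there. Finally, $\|u(t)\|$ is constant.
\end{proof}

\begin{proposition}\label{prop:local}
If $(t,z)\in W^s(u)$, then for $z'=z$ or for $z'=Rz$ we have
$(t+r,\Phi_rz')\in W^s(u)$ for all small $|r|$.
\end{proposition}

\begin{proof}
Off $Y$ this is the usual propagation theorem, so let $z$ lie over $Y$. After
lowering $s$ and perhaps exchanging $z$ with $Rz$, we may assume that
$(t,z)\in W^s(u)$ while neither $(t,z)$ nor $(t,Rz)$ is in $W^{s-1/6}(u)$. These
are the only points of $\Sigma$ on their normal line. By
Lemma~\ref{lem:elliptic}, $v=\Op(b)u=O(h^{s-1/6})$ for a tangential $b$ equal to
$1$ near that line. Let $\Omega\subset T^*(\RR\times X)$ be a neighborhood of
$(t,z)$ on which $b=1$. By \eqref{elliptic} and \eqref{local}, $\WF_h^s(u)$ and
$W=W^s(u)$ coincide in $\Omega$. We show that $W\cap\Omega$ is invariant under
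$H_q$.

Bony's theorem \cite[Th\'eor\`eme 2.1]{Bo} says that a closed set is invariant
under a Lipschitz vector field if the field is tangent to every ball that
touches the set from outside, at the point of contact. It thus suffices to rule
out the following: $\phi$ is smooth, $\phi|_W$ has a strict local maximum $0$ at
$\nu\in\Omega$, and $\pm H_q\phi(\nu)>0$.

Take a cutoff $\psi\ge0$, equal to $1$ near $\nu$, with support in $\Omega$ so
small that on it $\pm H_q\phi>0$, and $\phi<0$ on $W\setminus\{\nu\}$. Then
$\phi<-\ep<0$ on $W\cap\supp d\psi$. Let $\vartheta$ be smooth and
nondecreasing, zero on $(-\infty,-\ep]$, with $\vartheta'(0)>0$. For
$a=\pm\psi\,\vartheta(\phi)$,
\[
H_qa=\psi\,\vartheta'(\phi)|H_q\phi|\pm\vartheta(\phi)H_q\psi\ \ge\ e^2-e_1^2
\]
for some real $e\in C_c^\infty(\Omega)$ with $e(\nu)\ne0$ and some real
$e_1\in C_c^\infty(\Omega\setminus W)$. By \eqref{local},
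$\ang{[Q,\Op(a)]v,v}=O(h^\infty)$. So \eqref{commutator} and the sharp
G\aa rding inequality give
\[
\|\Op(e)v\|^2\le\|\Op(e_1)v\|^2+Ch^{1/3}\|v\|^2+O(h^\infty)=O(h^{2s}).
\]
This contradicts $\nu\in W$.
\end{proof}

\section{The Poincar\'e map and the Morse index}\label{sec:poincare}

\subsection{Short arcs}\label{sec:arcs}

Near a given time $t_*$, a trajectory $\gamma$ stays in one chart and meets $Y$
at most at $t_*$. (At a tangency this uses \eqref{contact}.) If $\gamma$
reflects at $t_*$, coming from $x_1<0$, we unfold it by changing the sign of
$x_1$ after $t_*$. Reflected paths become paths that cross $Y$ transversally,
for the Lagrangian with $x_1$ replaced by $-|x_1|$. Its second $x_1$-derivative
contains a multiple of $\delta(x_1)$. In every case, then, the second variation
of the action with fixed endpoints has the form
\[
\int\Big(\tfrac12|\dot Z|_g^2+O(|Z||\dot Z|+|Z|^2)\Big)dt+O(|Z(t_*)|^2).
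\]
On an interval of length $\ell$ we have $\sup|Z|^2\le\ell\int|\dot Z|^2$. So the
form is positive definite on every subinterval of a small interval about $t_*$.
If the encounter at $t_*$ is transversal, we choose the interval to work for
both continuations, reflected and transmitted.

An arc of $\gamma$ in such an interval, with endpoints off $Y$, is called
\emph{short}. By compactness, all arcs of a closed orbit that have endpoints off
$Y$ and small enough duration are short.

For a short arc $\gamma|_{[0,\ell]}$, let $\kappa(y,\eta)=(x,\xi)$ be the
time-$\ell$ map near $\gamma(0)$, with a reflection exactly when the arc has
one. It preserves $p$ and commutes with the flow. Positivity excludes conjugate
points, so $\pa x/\pa\eta$ is invertible, and the same holds at each earlier
positive time. Unless the arc is tangent to $Y$, $\kappa$ is smooth and is
generated by the action $S(x,y)$:
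\[
\xi=\pa_xS,\qquad\eta=-\pa_yS,\qquad
\Delta:=|\det\pa^2_{xy}S|=|\det\pa x/\pa\eta|^{-1}.
\]

On a tangent arc, $V''$ is bounded, and continuous near $\gamma(t)$ for
$t\ne t_*$. By dominated convergence, $\kappa$ is differentiable at $\gamma(0)$,
with symplectic derivative given by the linearized equations. Choose symplectic
flow box coordinates at both ends, and let $\tilde\kappa$ be the affine map
tangent to $\kappa$ at $\gamma(0)$. Both maps commute with the flow, so they
agree to first order at $\gamma(r)$ for all small $r$. For a tangent arc,
\emph{$S$ will denote the smooth generating function of $\tilde\kappa$}. We
choose its constant so that it agrees with the action to second order at the
endpoints of the arcs $\gamma|_{[r,r+\ell]}$.

\subsection{The action of broken loops}

Let $\gamma$ be a nondegenerate closed orbit of energy $E$ and period $T$, with
projection $x(t)$. Cut it at times $t_1<\dots<t_L<t_{L+1}=t_1+T$ into short arcs,
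the last of which misses $Y$. Denote the data of the $j$-th arc by
$\kappa_j,S_j,\Delta_j$. We let the duration of the last arc vary and define
\begin{equation}\label{Psi}
\Psi(t,y_1,\dots,y_L)=Et+\sum_{j<L}S_j(y_{j+1},y_j)+S_L(t+t_1-t_L;y_1,y_L).
\end{equation}

\begin{proposition}\label{prop:hessian}
Near $(T,x(t_1),\dots,x(t_L))$, the critical set of $\Psi$ is the curve
$r\mapsto(T,x(t_1+r),\dots,x(t_L+r))$, whose velocity $v$ is nonzero. On this
curve $\Psi=ET+S_\gamma$, the Hessian $\Psi''$ has index $\sigma_\gamma$, and
\begin{equation}\label{hill}
\big|\det\Psi''|_{v^\perp}\big|=|v|^2\,|\det(I-\Pcal_\gamma)|\prod_j\Delta_j .
\end{equation}
Lengths and orthogonality here are Euclidean in the coordinates $(t,y)$.
\end{proposition}

\begin{proof}
The derivative $\pa_{y_j}\Psi$ is the arriving minus the departing momentum at
$y_j$, and $\pa_t\Psi$ is $E$ minus the energy of the last arc. So the curve is
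critical, with the stated value. If $v=0$, then $d\kappa_1$ maps the vertical
vector $H_p\ne0$ to a vertical vector, which is impossible.

Consider the infinitesimal variations in \eqref{functional}. Those that fix the
period and the vertices form a subspace $\mathcal V_0$, on which the second
variation is positive because the arcs are short. The broken Jacobi fields form
a complement $\mathcal J$, parametrized by $(\delta t,\delta y)$. At a broken
trajectory, the first variation of \eqref{functional} is the differential of its
action in $(t,y)$, and so vanishes on $\mathcal V_0$. Differentiating this in a
direction in $\mathcal J$ shows that $\mathcal J$ is orthogonal to
$\mathcal V_0$, and that the second variation on $\mathcal J$ is $\Psi''$. Hence
the indices agree.

To prove \eqref{hill}, center the coordinates $y_j$ at the critical point and
let $\Psi_\ep=\Psi+\frac\ep2\sum|y_j|^2$. Since $v$ has no $t$-component,
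\begin{equation}\label{first}
\det\Psi_\ep''=\ep\det\Psi''|_{v^\perp}+O(\ep^2).
\end{equation}
Passing to $\Psi_\ep$ composes each $\kappa_j$ with the shear
$K_\ep(y,\eta)=(y,\eta+\ep y)$. Put $M_j=K_\ep\,d\kappa_j$ and
$w_j=(\delta y_j,\delta\eta_j)$, and consider the linear map
\[
\mathcal D(\delta t,w_1,\dots,w_L)=
\big(-dp(w_L),\ (M_jw_j-w_{j+1})_{j<L},\ M_Lw_L+\delta t\,K_\ep H_p-w_1\big).
\]
We compute its determinant by two eliminations. Solving the position components
for the $\delta\eta_j$ leaves $\Psi_\ep''$, so
$|\det\Psi''_\ep|=|\det\mathcal D|\prod\Delta_j$. Solving instead for
$w_1,\dots,w_{L-1}$ in turn leaves a map $\mathcal D_\ep$ of
$(\delta t,w)=(\delta t,w_L)$ with $|\det\mathcal D_\ep|=|\det\mathcal D|$, where
\[
\mathcal D_0(\delta t,w)=\big(-dp(w),\,(M-I)w+\delta t\,H_p\big).
\]
Use a basis $H_p,e_1,\dots,e_{2n-2},e$ with $dp(e_i)=0$ and $dp(e)=1$. The
$H_p$-column and the $e$-row of $\mathcal D_0$ vanish, and the complementary
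minor is $\pm\det(I-\Pcal_\gamma)$. Each $d\kappa_j$ preserves $H_p$ and $dp$,
so the entry of $\mathcal D_\ep$ in that row and column is
\[
dp(M_{L-1}\cdots M_1M_LH_p)=\ep\sum_j\pa_\xi p\cdot\dot x\big|_{t_j+r}+O(\ep^2)
=\ep|v|^2+O(\ep^2).
\]
Comparison with \eqref{first} proves \eqref{hill}. In particular $\Psi''$ is
nondegenerate across the curve, so there are no other critical points nearby.
\end{proof}

\section{Short-time propagators and multiple reflections}\label{sec:prop}

\begin{proposition}\label{prop:short}
Let $\gamma|_{[0,\ell]}$ be a short arc that is not tangent to $Y$. Let $B$ be
an interior cutoff with principal symbol $b$, microsupported close enough to
$\gamma(0)$. Modulo $O(h^\infty)$, $U(\ell)B$ is the sum of one term for each
continuation of $\gamma(0)$, with kernel
\begin{equation}\label{kernel}
(2\pi ih)^{-n/2}e^{iS(x,y)/h}\,\Delta^{1/2}\,a(x,y;h).
\end{equation}
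The amplitude has an expansion in powers of $h$ and is supported near the
endpoints of the continuation. With $b$ evaluated at $(y,-\pa_yS)$, we have
$a=b+O(h)$ if there is no reflection, and $a=h^{k_0}(\mathsf r\,b+O(h))$ if
there is one.
\end{proposition}

\begin{proof}
If the arc misses $Y$, only a smooth part of $V$ is involved. The statement is
then the van Vleck formula before the first conjugate point
\cite[Theorem 1]{Me}, and it holds with smooth dependence on $\ell$.

Otherwise let the arc reach $Y$ from $x_1<0$, and extend $V|_{\pm x_1\ge0}$ to
smooth potentials $V_\pm$. Treat $y$ as a parameter. Continue the van Vleck
kernel from small positive times as a WKB solution
$u^\INC=e^{iS^\INC/h}a^\INC$ for $V_-$. We seek WKB solutions
$u^\bullet=e^{iS^\bullet/h}a^\bullet$, for $V_-$ when $\bullet=\REF$ and for
$V_+$ when $\bullet=\TRAN$, whose phases satisfy
\[
S^\REF=S^\TRAN=S^\INC,\qquad
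-\pa_1S^\REF=\pa_1S^\TRAN=\pa_1S^\INC=\xi_1>0\qquad\text{on }Y.
\]
These phases are the actions of the two continuations, and they are smooth
because there are no conjugate points. The three determinants $\Delta$ agree on
$Y$, and each $\Delta^{1/2}$ solves its leading transport equation. So it is
enough to identify the leading amplitudes on $Y$.

The rays are transversal to $Y$. Hence the transport equations determine each
$a^\bullet$, as a series in $h$, from its restriction to $Y$. They also give
$hD_1u^\bullet=e^{iS^\bullet/h}\Lambda^\bullet(a^\bullet|_Y)$ on $Y$, where
$\Lambda^\bullet=\pa_1S^\bullet+O(h)$ is a formal series of differential
operators in $(t,x')$. We use $u^\INC+u^\REF$ in $x_1<0$ and $u^\TRAN$ in
$x_1>0$. These match to first order on $Y$ exactly when
\begin{equation}\label{match}
a^\TRAN=a^\INC+a^\REF,\qquad
(\Lambda^\TRAN-\Lambda^\REF)a^\REF=(\Lambda^\INC-\Lambda^\TRAN)a^\INC .
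\end{equation}
As $\Lambda^\TRAN-\Lambda^\REF=2\xi_1+O(h)$, this has a unique formal solution.
Sum the series, and remove the remaining $O(h^\infty)$ jumps in the function and
its normal derivative. The result solves $Qu=O(h^\infty)$ in $L^2(dx\,dy)$. By
Duhamel's formula it is the kernel of $U(t)B$ modulo $O(h^\infty)$.

By \eqref{match}, the stated amplitudes follow from
\begin{equation}\label{DN}
\Lambda^\INC-\Lambda^\TRAN=\frac{(ih)^{k_0}J}{(2\xi_1)^{k_0+1}}+O(h^{k_0+1}).
\end{equation}
It suffices to test this on a positive function $a$ of $(t,x')$. Write the WKB
solutions of types $\INC$ and $\TRAN$ with boundary amplitude $a$ as
$e^{i\phi_-/h}$ and $e^{i\phi_+/h}$, where $\phi_\pm$ are series in $h$.
Subtracting their equations, we see that $w=\phi_+-\phi_-$ satisfies
\[
\pa_tw+g^{ij}\pa_i(\phi_++\phi_-)\pa_jw-ih\,\pa_i(g^{ij}\pa_jw)=V_--V_+,
\qquad w|_Y=0.
\]
Expand in powers of $(x_1,h)$ and grade by total degree. The only part of the
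operator on the left that lowers the degree is $(2\xi_1-ih\pa_1)\pa_1$. It
lowers the degree by one and is injective on polynomials divisible by $x_1$. So
$w$ has no terms of degree at most $k_0$, and its part $w_*$ of degree $k_0+1$
solves $(2\xi_1-ih\pa_1)\pa_1w_*=-Jx_1^{k_0}/k_0!$. Therefore
\[
\pa_1w_*=-\frac J{2\xi_1}\sum_{m=0}^{k_0}\Big(\frac{ih\pa_1}{2\xi_1}\Big)^m
\frac{x_1^{k_0}}{k_0!},\qquad
\pa_1w_*|_Y=-\frac{(ih)^{k_0}J}{(2\xi_1)^{k_0+1}}.
\]
Since $(\Lambda^\TRAN-\Lambda^\INC)a=a\,\pa_1w|_Y$, this proves \eqref{DN}.
\end{proof}

\begin{proposition}\label{prop:global}
Let $(t_0,z)\in W^s(u)$. There is a trajectory $\gamma$ on $(-\infty,t_0)$,
ending at $z$ or $Rz$, such that $(t,\gamma(t))\in W^{s-k_0m(t)}(u)$ for all
$t<t_0$, where $m(t)$ counts the reflections in $(t,t_0)$.
\end{proposition}

\begin{proof}
Start from the point $z'$ of Proposition~\ref{prop:local}, and follow the flow
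backwards for as long as it stays in $W^s(u)$. Suppose that this stops at
$(t_1,z_1)\in W^s(u)$. By Proposition~\ref{prop:local}, $Rz_1\ne z_1$, so the
flow crosses $Y$ transversally there. For small $r>0$ we have
$(t_1+r,\Phi_rz_1)\in W^s(u)$. By propagation off $Y$, we also have
$(t_1-r,\Phi_{-r}z_1)\notin W^s(u)$.

Let $A$ be an interior cutoff, elliptic at $\Phi_rz_1$, with small microsupport.
Since $P$ is real, $U(t)$ equals its transpose. Applying
Proposition~\ref{prop:short} to the transpose of $A$ gives
\[
AU(2r)\equiv F'A'+h^{k_0}F''A'',
\]
where $F',F''$ are bounded uniformly in $h$, and $A',A''$ are microsupported as
near as we like to $\Phi_{-r}z_1$ and $\Phi_{-r}Rz_1$. By (a),
$(t_1-r,\Phi_{-r}Rz_1)\in W^{s-k_0}(u)$ for all small $r>0$. We reflect at $t_1$
and continue with $s-k_0$ in place of $s$. This can happen only finitely often,
because $W^s(u)$ is empty for $s\le0$.
\end{proof}

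\section{Microlocal partitions and the Poisson relation}\label{sec:poisson}

Fix $N$ and put $s=(N+1)k_0$. Call a trajectory on $\RR$ \emph{admissible} if
its energy is in $\supp\chi$ and it has at most $N$ reflections in all. Every
sequence of admissible trajectories has a subsequence that converges to an
admissible trajectory, locally uniformly in $X$, and in $T^*X$ near each time at
which the limit is off $Y$. Indeed, we may assume that the initial points
converge and that the reflection times converge in $[-\infty,\infty]$.
Reflections that merge compose to $R$ or to the identity, and those whose normal
momentum tends to zero disappear.

Write $B(t)=U(-t)BU(t)$. A \emph{word} is a product
\[
\BB=B_L(t_L)\cdots B_1(t_1),\qquad t_1<\dots<t_L,
\]
in which each $B_j$ or $I-B_j$ is an interior cutoff. It is \emph{interior} if
every $B_j$ is an interior cutoff. A trajectory \emph{follows} $\BB$ if
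$\gamma(t_j)\in\WF'B_j$ for all $j$. The \emph{symbol} of $\BB$ is
$\mathbf b(\gamma)=\prod b_j(\gamma(t_j))$.

\begin{lemma}\label{lem:follow}
Let $u(t)=U(t)\chi(P)\BB f$ and $t_0>t_L$. If $(t_0,z)\in W^s(u)$, then some
admissible trajectory follows $\BB$ and arrives at $z$ or $Rz$ at time $t_0$. In
particular, if no admissible trajectory follows $\BB$, then
$\|\chi(P)\BB\|=O(h^s)$.
\end{lemma}

\begin{proof}
Let $u_0(t)=U(t)f$, and let $u_j$ be the solution with
$u_j(t_j)=B_ju_{j-1}(t_j)$, so that $u=\chi(P)u_L$. By \eqref{energy},
$p(z)\in\supp\chi$ and $(t_0,z)\in W^s(u_L)$. Follow the trajectory of
Proposition~\ref{prop:global} for $u_L$ back to a time just before $t_L$ at
which it is off $Y$. By (c) it passes through $\WF'B_L$ at $t_L$, and we may
restart the construction with $u_{L-1}$ at the order reached so far. Continue in
this way. Each reflection lowers the order by $k_0$ and the order stays
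positive, so there are at most $N$ reflections. The last assertion follows from
Lemma~\ref{lem:norm}, applied to all bounded families $f$.
\end{proof}

\begin{proposition}\label{prop:partition}
Let $T,\delta>0$. There are finitely many interior words $\BB_\nu$, with times
in $(0,T)$ and with all gaps $t_{j+1}-t_j$ and $t_1+T-t_L$ less than $\delta$,
such that
\[
\Big\|\chi(P)\Big(I-\sum_\nu\BB_\nu\Big)\Big\|=O(h^s),\qquad
\sum_\nu\mathbf b_\nu(\gamma)=1\quad\text{for every admissible }\gamma .
\]
\end{proposition}

\begin{proof}
Divide $(0,T)$ into consecutive open intervals $K_1,\dots,K_k$ shorter than
$\delta/2$, and choose a dense sequence of distinct times in each. For large
$m$, no admissible trajectory is within $1/m$ of $Y$ at all of the first $m$
times of any one sequence. Otherwise a limit would stay in $Y$ throughout some
$K_i$, contrary to \eqref{contact}.

Let $B$ be an interior cutoff that is microlocally the identity on
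$\{p\in\supp\chi,\ \operatorname{dist}(x,Y)\ge1/m\}$. Let $\ZZ_i$ be the word
with factor $I-B$ at the first $m$ times in $K_i$. No admissible trajectory
follows a word containing some $\ZZ_i$. By Lemma~\ref{lem:follow},
\[
\chi(P)=\chi(P)(I-\ZZ_k)\cdots(I-\ZZ_1)+O(h^s),
\]
and the product on the right has symbol $1$ on admissible trajectories. Now
expand each $I-\ZZ_i$ as a signed sum of nonempty words in $B$, multiply out,
and absorb the signs into the factors. Each resulting word has a time in every
$K_i$.
\end{proof}

By splitting $B$ into a finite sum, we may \emph{refine} these words so that
every factor has microsupport and kernel support of diameter less than a given
$d>0$. This does not change the times.

\begin{lemma}\label{lem:return}
Let $\BB$ be an interior word and $K\subset(t_L-t_1,\infty)$ a compact interval.
Suppose that no admissible trajectory follows $\BB$ and lies in $\WF'B_1$ again
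at a time in $t_1+K$. Then $\Tr(\chi(P)U(t)\BB)=O(h^{s-n})$ uniformly for
$t\in K$.
\end{lemma}

\begin{proof}
By compactness there is an interior cutoff $A$, microlocally the identity near
$\WF'B_1$, such that no admissible trajectory following $\BB$ lies in $\WF'A$ at
a time in $t_1+K$. Since $\BB\equiv\BB A(t_1)$, the trace is, modulo
$O(h^\infty)$, that of $U(-t_1)AU(t_1+t)\chi(P)\BB$. This operator has rank
$O(h^{-n})$. Its norm is $O(h^s)$ uniformly on $K$, by Lemma~\ref{lem:follow}
and (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
By complex conjugation we may take $T>0$. Insert the partition of
Proposition~\ref{prop:partition} into the trace, with error $O(h^{s-n})$, and
refine it. For small $d$, Lemma~\ref{lem:return} applies to every word with
$K=[T-d,T+d]$. Otherwise, letting $d\to0$, we would obtain an admissible
trajectory with $\gamma(t_1+T)=\gamma(t_1)$ off $Y$. This would be a closed
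orbit of period $T$ with at most $N$ reflections.
\end{proof}

\section{The trace formula}\label{sec:trace}

\subsection{Reduction of the trace}

By a partition of unity in $t$, it suffices to fix $T\in\supp\hat\rho$ and to
prove Theorem~\ref{thm:trace} for test functions supported in $(T-d,T+d)$, with
$d$ as small as we wish. Only orbits of period $T$ then occur in the sum. Their
parametrizations form a set $\Gamma$, a finite union of circles of lengths
$T_\gamma^\sharp$.

Choose $\delta$ so that the arcs of these orbits with endpoints off $Y$ and
duration less than $\delta$ are short. If there are tangencies, take $\delta$
also as small as Appendix~\ref{app} requires. Proposition~\ref{prop:partition},
refined to diameter $d$, gives
\[
g_\rho(E,h)=\sum_\nu\mathcal T(\BB_\nu)+O(h^{s-n}),\qquad
\mathcal T(\BB)=\Tr\Big(\chi(P)\rho\Big(\frac{E-P}h\Big)\BB\Big).
\]
As $\rho$ is a Schwartz function, we may multiply $\chi$ by a cutoff that equals
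$1$ near $E$ and is supported in $(E-d,E+d)$. The error is $O(h^\infty)$.

Discard the words to which Lemma~\ref{lem:return} now applies with
$K=[T-d,T+d]$. As $d\to0$, the microsupports of the other words concentrate at
the tuples $(\gamma(t_j))_j$, where $\gamma\in\Gamma$ follows the unrefined
word. Such $\gamma$ form a compact set. Each is determined by its tuple, because
the two continuations of a short arc end on opposite sides of $Y$. So for small
$d$, every remaining word $\BB$ has its factors microsupported in prescribed
neighborhoods of the points $\gamma(t_j)$, for some $\gamma\in\Gamma$. Moreover,
the only elements of $\Gamma$ that can follow $\BB$ are the small shifts
$\gamma_r=\gamma(r+\cdot)$. We claim that
\begin{equation}\label{oneword}
\mathcal T(\BB)=h^{k_0N_\gamma}e^{\frac ih(ET+S_\gamma)}
\Big(\frac{c_\gamma}{T_\gamma^\sharp}\int_0^{T_\gamma^\sharp}
\mathbf b(\gamma_r)\,dr+o(1)\Big),
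\end{equation}
with a full expansion in powers of $h$ if $\gamma$ has no tangency.

On $(0,T)$, each $\gamma_r$ agrees with an admissible trajectory, so
$\sum_\nu\mathbf b_\nu(\gamma_r)=1$. It follows neither the discarded words nor
those attached to other orbits. Summing \eqref{oneword} over the words therefore
proves Theorem~\ref{thm:trace}.

\subsection{Stationary phase}\label{sec:stationary}

Taylor's formula gives, uniformly in $\lambda\in\RR$,
\[
\chi(\lambda)\rho\Big(\frac{E-\lambda}h\Big)
=\sum_{l<m}h^l\rho_l\Big(\frac{E-\lambda}h\Big)+O(h^m),\qquad
\rho_l(\mu)=\frac{\chi^{(l)}(E)}{l!}(-\mu)^l\rho(\mu).
\]
Here $\supp\hat\rho_l\subset\supp\hat\rho$, and $\BB$ has trace norm
$O(h^{-n})$. So it suffices to prove \eqref{oneword} with $\chi(P)$ replaced by
the constant $\chi(E)$. By cyclicity, with $\ell_j=t_{j+1}-t_j$,
\[
\Tr(U(t)\BB)=\Tr\big(U(t+t_1-t_L)B_L\,U(\ell_{L-1})B_{L-1}\cdots
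U(\ell_1)B_1\big).
\]
We may assume that the arc of variable duration misses $Y$. Indeed, for small
$\ep$ and $d\ll\ep$, Egorov's theorem gives
\[
U(t+t_1-t_L)B_L\equiv U(T+t_1-t_L-\ep)\,B'\,U(\ep+t-T)B_L,
\]
where $B'$ is an interior cutoff near $\gamma(t_L+\ep)$ that does not change
$\mathbf b(\gamma_r)$. We then relabel the arcs cyclically.

Suppose that $\gamma$ has no tangency. Apply Proposition~\ref{prop:short} to
each factor, and let $F_j$ be the term belonging to the arc of $\gamma$. Any
other term ends on the opposite side of $Y$ and is annihilated by the next
factor. Hence the quantity to be evaluated is, modulo $O(h^\infty)$,
\[
\frac{\chi(E)}{2\pi}(2\pi ih)^{-nL/2}\int\hat\rho(t)\,e^{i\Psi/h}
\prod_{j=1}^L\Delta_j^{1/2}a_j\;dt\,dy_1\cdots dy_L,
\]
with $\Psi$ as in \eqref{Psi}. On the critical curve, the leading term of
$\prod a_j$ is $h^{k_0N_\gamma}\mathbf b(\gamma_r)\prod\mathsf r_j$. By
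Proposition~\ref{prop:hessian}, stationary phase in the $nL$ directions
orthogonal to the curve gives a full expansion, with leading factor
\[
\frac{(2\pi h)^{nL/2}\,e^{i\pi(nL-2\sigma_\gamma)/4}\,e^{i(ET+S_\gamma)/h}}
{|v|\,|\det(I-\Pcal_\gamma)|^{1/2}\prod\Delta_j^{1/2}}.
\]
Arc length along the curve is $|v|\,dr$. The factors $|v|$, $\Delta_j$ and
$(2\pi ih)^{nL/2}$ cancel, and we obtain \eqref{oneword}.

If $\gamma$ has tangencies, replace the factor $F_j=U(\ell_j)B_j$ of each
tangent arc by the operator $\tilde F_j$ with kernel \eqref{kernel}, where $S$
is the smooth phase of Section~\ref{sec:arcs} and $a=b_j(y,-\pa_yS)$. The
computation above applies without change. By Proposition~\ref{prop:tangent}, the
replacement changes the result by $o(h^{k_0N_\gamma})$. This completes the proof
of Theorem~\ref{thm:trace}.\qed

\appendix

\section{Orbits tangent to the interface}\label{app}

We keep the notation of Section~\ref{sec:stationary}, divide each reflected
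factor by $h^{k_0}$, and set $\tilde F_j=F_j$ for arcs that are not tangent. Let
\[
F=F_{L-1}\cdots F_1,\qquad\tilde F=\tilde F_{L-1}\cdots\tilde F_1,\qquad
G=\int\hat\rho(t)e^{iEt/h}F_L(t)\,dt .
\]

\begin{proposition}\label{prop:tangent}
If $\delta$ is small enough in terms of $\gamma$, and $d$ is then small enough,
we have $\Tr(GF)-\Tr(G\tilde F)\to0$ as $h\to0$.
\end{proposition}

\begin{proof}
We use a fixed finite atlas. For small $\delta$ the tangent arcs are not
adjacent, and we use the same normal coordinates at both ends of each.

\emph{Step 1: transfer to $\RR^n$.}
Independently of $\delta$, fix real cutoffs $\psi(x,\xi')$ and $\psi_0(x)$ equal
to $1$ near a point of tangency. In \eqref{normalform}, multiply $V$ by $\psi_0$
and multiply the Weyl symbol of the two middle terms by $\psi$. This defines a
self-adjoint operator $P'$ on $\RR^n$, with propagator $U'$. Its principal
symbol $p'$ equals $p$ near the arc and has bounded second derivatives.

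We claim that $B_{j+1}U(\ell_j)B_j\equiv B_{j+1}U'(\ell_j)B_j$. Fix a cutoff
$b(x,\xi')$, equal to $1$ near the tangency, such that $\psi=\psi_0=1$ near
$\supp b$. Let $u(t)=U(t)B_jf$. Along trajectories, $(x,\xi')$ moves at bounded
speed. So for small $\delta$, Proposition~\ref{prop:global} and (c) show that
every $W^s(u)$ misses a fixed neighborhood of $\supp db$ for $0\le t\le\ell_j$.
By (b) and Lemma~\ref{lem:elliptic}, $\Op(b_1)u\equiv0$ in
$L^2([0,\ell_j]\times\RR^n)$ for every $b_1(x,\xi')$ supported in that
neighborhood. The same holds for $hD_1\Op(b_1)u$ by interpolation, because $Pu$
is bounded. Hence
\[
(hD_t+P')\Op(b)u\equiv[P,\Op(b)]u\equiv0,
\]
and Duhamel's formula proves the claim. From now on $F_j=U'(\ell_j)B_j$ for
tangent arcs, and all operators act on $L^2(\RR^n)$.

\emph{Step 2: expansion in wave packets.}
For $z=(y,\eta)$ put
\[
\Ucal_zf(x)=h^{-n/4}e^{i\eta\cdot(x-y)/h}f\big((x-y)/\sqrt h\big),\qquad
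\varphi(x)=\pi^{-n/4}e^{-|x|^2/2},\qquad\varphi_z=\Ucal_z\varphi .
\]
Then $f=(2\pi h)^{-n}\int\ang{f,\varphi_z}\varphi_z\,dz$. We show that every
factor $A$ of $F$ or $\tilde F$ has a representation
\begin{equation}\label{packets}
A\varphi_z=\int\alpha_h(z,\omega)\,\varphi_{\kappa_\omega(z)}\,d\mu(\omega),
\qquad|\alpha_h|\le1,
\end{equation}
with $\mu$ a finite measure independent of $h$. The maps $\kappa_\omega$ will
satisfy $|\kappa_\omega-\kappa|\le C_\omega\sqrt h$, where $\kappa$ is the
classical map of $A$.

Suppose first that $A$ has the form \eqref{kernel}, or is a cutoff $B_j$ (for
which $\kappa$ is the identity). Modify $\kappa$ outside a small ball so that it
is defined on $\RR^{2n}$ and differs from its linearization by a map with small
Lipschitz constant. We take $d$ much smaller than the ball. Nonstationary phase
gives, for every $m$,
\begin{equation}\label{gabor}
|\ang{A\varphi_z,\varphi_w}|\le C_m\ang{(w-\kappa(z))/\sqrt h}^{-m}.
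\end{equation}
So \eqref{packets} holds with $\kappa_\omega=\kappa+\sqrt h\,\omega$ and
$d\mu=C\ang\omega^{-2n-1}d\omega$ on $\RR^{2n}$.

Now let $A=U'(\ell)$. If $z(t)$ is a flow line of $p'$ with action $S(t)$,
direct differentiation gives
\begin{equation}\label{frozen}
(hD_t+P')\,e^{iS(t)/h}\Ucal_{z(t)}
=h\,e^{iS(t)/h}\Ucal_{z(t)}\,(D_t+\mathcal R_{z(t)}).
\end{equation}
Here $\mathcal R_z$ is the Weyl quantization, with Planck constant $1$, of
\[
h^{-1}\big(p'(z+\sqrt h\,\zeta)-p'(z)-\sqrt h\,dp'(z)\zeta\big)+O_{S(1)}(h).
\]
The smooth part of $p'$ contributes to $\mathcal R_z\varphi$ a bounded family of
Schwartz functions. All derivatives of $\psi_0V$ that involve $\pa_1$ at most
twice are bounded. We may therefore integrate by parts twice in each variable to
get, uniformly in $z$ and $h$,
\[
|\ang{\Ucal_z\mathcal R_z\varphi,\varphi_{z+\sqrt hv}}|
\le\mathsf w(v):=C\prod_{i=1}^{2n}\ang{v_i}^{-2},\qquad\mathsf w\in L^1(\RR^{2n}).
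\]
By \eqref{frozen}, with $z(0)=z$,
\[
U'(\ell)\varphi_z=e^{iS(\ell)/h}\varphi_{z(\ell)}
-i\int_0^\ell e^{iS(t)/h}\,U'(\ell-t)\,\Ucal_{z(t)}\mathcal R_{z(t)}\varphi\,dt .
\]
Expand $\Ucal_{z(t)}\mathcal R_{z(t)}\varphi$ in wave packets and iterate. After
$m$ steps the remainder has norm at most $(\ell\|\mathsf w\|_1)^m/m!$. We obtain
\eqref{packets}, where $\omega$ consists of times $0<r_1<\dots<r_m<\ell$ and
vectors $v_1,\dots,v_m$, $m\ge0$, and $d\mu=\prod\mathsf w(v_i)\,dv_i\,dr_i$. The
map $\kappa_\omega$ is the flow of $p'$ with a jump $\sqrt h\,v_i$ at time
$r_i$. Gronwall's inequality gives
$|\kappa_\omega-\kappa|\le C\sqrt h\sum|v_i|$. It also shows that
$\kappa_\omega-\mathrm{id}$ has Lipschitz constant $O(\delta)$ \emph{uniformly
in $\omega$}, because the jumps cancel in the difference of two solutions.

Representations \eqref{packets} compose, so $F$ and $\tilde F$ each have one.
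Let $M'$ be the linearized flow along $\gamma$ from $t_1$ to $t_L$. The number
of tangent arcs, and the linearized flow between any two times in a period, are
bounded independently of $\delta$. If the balls above are small enough, the
composite maps therefore satisfy
\begin{equation}\label{lip}
\operatorname{Lip}(\kappa_\omega-M')\le C\delta,\qquad
|\kappa_\omega(\gamma(t_1+r))-\gamma(t_L+r)|\le C_\omega\sqrt h
\end{equation}
for small $r$, with $C$ depending only on $\gamma$.

\emph{Step 3: the limit at scale $\sqrt h$.}
Fix a small $r$, let $z_j=\gamma(t_j+r)$, and let $S_j$ be the action from $z_j$
to $z_{j+1}$. The kernel of
$e^{-iS_j/h}\Ucal_{z_{j+1}}^{-1}\tilde F_j\,\Ucal_{z_j}$ converges boundedly to
\begin{equation}\label{limit}
(2\pi i)^{-n/2}\Delta_j^{1/2}\,a_j\,e^{iS^{(2)}(x,y)},
\end{equation}
where $S^{(2)}$ is the quadratic Taylor term of the phase and $a_j$ is the
leading amplitude at the endpoints. With \eqref{gabor}, this gives convergence
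in norm on each phase space translate of $\varphi$. The operators are uniformly
bounded, so they converge strongly.

For a tangent arc, $F_j$ has the same strong limit. First,
$\Ucal_{z_j}^{-1}B_j\Ucal_{z_j}\to b_j(z_j)$. Next, at every time but one,
$\mathcal R_{z(t)}$ converges to the quantization of $\frac12d^2p(z(t))$. It
does so boundedly, as a map from Schwartz functions to $L^2$. By \eqref{frozen},
Duhamel's formula and dominated convergence, the rescaled $U'(\ell_j)$ converges
strongly to the propagator of this quadratic Hamiltonian. For quadratic
Hamiltonians without conjugate points the van Vleck formula is exact, which
gives \eqref{limit}. Multiplying the factors, we find that
\begin{equation}\label{pointwise}
\ang{(F-\tilde F)\varphi_{z_1+\sqrt h\zeta},\varphi_{z_L+\sqrt h\zeta'}}\to0
\qquad\text{for fixed }r,\zeta,\zeta'.
\end{equation}

\emph{Step 4: the trace.}
We have
\[
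\Tr(GF)=(2\pi h)^{-2n}\iint\ang{F\varphi_z,\varphi_w}
\ang{G\varphi_w,\varphi_z}\,dw\,dz,
\]
and likewise for $\tilde F$. Up to $O(h^\infty)$, only $z$ in a small
neighborhood of $\WF'B_1$ contribute. For such $z$, nonstationary phase in
$(t,x,y)$, on $t$-intervals of length $\sqrt h$, gives
\[
|\ang{G\varphi_w,\varphi_z}|\le C_m\int_{|t-T|\le2d}
\big\langle h^{-1/2}\big(p(z)-E,\ w-\Phi_{t_L-t_1-t}z\big)\big\rangle^{-m}dt .
\]
Since $H_p\ne0$, this is $O(\sqrt h)$. Substitute
\[
z=\gamma(t_1+r)+\sqrt h\,\zeta,\quad\zeta\perp H_p(\gamma(t_1)),\qquad
w=\gamma(t_L+r)+\sqrt h\,\zeta',\qquad t=T+\sqrt h\,\theta .
\]
The Jacobian of $(r,\zeta,\zeta')\mapsto(z,w)$ is $O(h^{2n-1/2})$. So each trace
becomes the integral of a bounded function of $(r,\zeta,\zeta')$, with $r$ in a
bounded interval. By \eqref{pointwise} the difference of the two integrands
tends to zero pointwise. It remains to show that the region
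$|(\zeta,\zeta')|>\lambda$ contributes $o(1)$ as $\lambda\to\infty$, uniformly
in $h$.

By \eqref{packets}, each integrand is at most
$C\iint\ang{\Theta_\omega}^{-4n-1}\,d\theta\,d\mu(\omega)$, where
\[
\Theta_\omega(\theta,\zeta,\zeta')
=h^{-1/2}\big(p(z)-E,\ w-\kappa_\omega(z),\ w-\Phi_{t_L-t_1-t}z\big).
\]
By \eqref{lip}, $|\Theta_\omega(0)|\le C_\omega$. Also, for small $d$,
$\Theta_\omega$ differs by a map with Lipschitz constant $O(\delta)$ from
\[
(\theta,\zeta,\zeta')\mapsto
\big(dp(\zeta),\ \zeta'-M'\zeta,\ \zeta'-d\kappa_L^{-1}\zeta+\theta H_p\big).
\]
A vector in the kernel of this linear map has $dp(\zeta)=0$ and
$(M-I)\zeta+\theta H_p=0$. By nondegeneracy $\zeta$ is a multiple of $H_p$, so
the vector is zero. The map is thus injective, with a lower bound that is
uniform in the choice of $t_1,t_L$ on $\gamma$.

For small $\delta$ it follows that
$|\Theta_\omega(\beta)-\Theta_\omega(\beta')|\ge|\beta-\beta'|/C$ on the domain
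of integration in $\RR^{4n}$, uniformly in $\omega$, $r$ and $h$. The set
$\{|\Theta_\omega|\le\lambda\}$ then has diameter $O(\lambda)$, so
$\int\ang{\Theta_\omega}^{-4n-1}d\theta\,d\zeta\,d\zeta'$ is uniformly bounded.
For fixed $\omega$, the bound on $\Theta_\omega(0)$ shows that the part of this
integral over $|(\zeta,\zeta')|>\lambda$ tends to zero uniformly in $r$ and $h$.
As $\mu$ is finite, dominated convergence in $\omega$ finishes the proof.
\end{proof}

\begin{thebibliography}{WYZ2}

\bibitem[An]{An} N. Anantharaman, \emph{Entropy and the localization of
eigenfunctions}, Ann. of Math. \textbf{168} (2008), 435--475.

\bibitem[Be]{Be} M. V. Berry, \emph{Semiclassically weak reflections above
analytic and non-analytic potential barriers}, J. Phys. A \textbf{15} (1982),
3693--3704.

\bibitem[BT]{BT} S. Bolotin and D. Treschev, \emph{Hill's formula}, Russian
Math. Surveys \textbf{65} (2010); arXiv:1006.1532.

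\bibitem[Bo]{Bo} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack
et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques
d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969), 277--304.

\bibitem[CdV1]{CdV1} Y. Colin de Verdi\`ere, \emph{Spectre du laplacien et
longueurs des g\'eod\'esiques p\'eriodiques II}, Compositio Math. \textbf{27}
(1973), 159--184.

\bibitem[CdV2]{CdV2} Y. Colin de Verdi\`ere, \emph{Spectrum of the Laplace
operator and periodic geodesics: thirty years after}, Ann. Inst. Fourier
\textbf{57} (2007), 2429--2463.

\bibitem[CRR]{CRR} M. Combescure, J. Ralston and D. Robert, \emph{A proof of the
Gutzwiller semiclassical trace formula using coherent states decomposition},
Comm. Math. Phys. \textbf{202} (1999), 463--480.

\bibitem[CNR]{CNR} E. Cordero, F. Nicola and L. Rodino, \emph{Schr\"odinger
equations with rough Hamiltonians}, arXiv:1312.7791.

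\bibitem[DG]{DG} J. J. Duistermaat and V. Guillemin, \emph{The spectrum of
positive elliptic operators and periodic bicharacteristics}, Invent. Math.
\textbf{29} (1975), 39--79.

\bibitem[GalW]{GalW} J. Galkowski and J. Wunsch, \emph{Propagation for
Schr\"odinger operators with potentials singular along a hypersurface},
arXiv:2302.08154.

\bibitem[GW1]{GW1} O. Gannot and J. Wunsch, \emph{Semiclassical diffraction by
conormal potential singularities}, arXiv:1806.01813.

\bibitem[GW2]{GW2} O. Gannot and J. Wunsch, \emph{Resonance-free regions for
diffractive trapping by conormal potentials}, arXiv:1809.03012.

\bibitem[Gu]{Gu} M. C. Gutzwiller, \emph{Periodic orbits and classical
quantization conditions}, J. Math. Phys. \textbf{12} (1971), 343--358.

\bibitem[Me]{Me} E. Meinrenken, \emph{Semiclassical principal symbols and
Gutzwiller's trace formula}, Rep. Math. Phys. \textbf{31} (1992), 279--295.

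\bibitem[Mi]{Mi} J. Milnor, \emph{Morse Theory}, Princeton University Press,
1963.

\bibitem[Ta]{Ta} D. Tataru, \emph{Phase space transforms and microlocal
analysis}, in: Phase Space Analysis of Partial Differential Equations II, Scuola
Normale Superiore, Pisa, 2004.

\bibitem[WYZ]{WYZ} J. Wunsch, M. Yang and Y. Zou, \emph{A Gutzwiller trace
formula for singular potentials}, arXiv:2509.05220.

\bibitem[WYZ2]{WYZ2} J. Wunsch, M. Yang and Y. Zou, \emph{The Morse index
theorem for mechanical systems with reflections}, arXiv:2308.16162.

\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in
Mathematics 138, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
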